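\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}

\title{Graphs of positive Bakry--\'Emery curvature satisfy\\ a Poisson L\'evy--Gromov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

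\begin{document}
\maketitle

\begin{abstract}
The L\'evy--Gromov and Bakry--Ledoux inequalities turn positive Ricci curvature into sharp isoperimetry. We prove their counterpart for graphs. Let $G=(V,E)$ be a finite connected graph whose non-normalized Laplacian satisfies $\CD(K,\infty)$ with $K>0$. If $0<|A|\le|V|/2$ and $h=|\partial A|/|A|$, then
\[
 h\log(1+h)\ \ge\ cK\log\frac{|V|}{|A|}.
\]
The constant $c>0$ is universal; in particular it does not depend on the degree. For fixed $K$ one may take $c=2-o(1)$ as $|A|/|V|\to0$, and for integer $K$ regular graphs show that $2$ is optimal. The extremal behaviour is that of the Poisson distribution. Thus the hypercube, which is extremal for the spectral gap, the diameter and the volume, is not the isoperimetric model space.

We deduce the inequality from a degree-free discrete version of E.~Milman's theorem that concentration implies isoperimetry under non-negative curvature. As applications, we obtain a degree-free Sobolev inequality which strengthens the discrete Bakry--\'Emery theorem of Salez and Youssef, and we show that $\CD(2,\infty)$ implies no uniform modified log-Sobolev inequality, even on regular Lichnerowicz-sharp graphs.
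\end{abstract}

\section{Introduction}
On a manifold of positive Ricci curvature, the comparison theorems of Lichnerowicz, Myers and Bishop all follow from one statement, the L\'evy--Gromov isoperimetric inequality. Each of the three now has a sharp version for graphs, with the hypercube in the role of the sphere. In this paper we find the isoperimetric inequality itself. It turns out to have a different model space.

\subsection{Continuous and discrete isoperimetric comparison}
The L\'evy--Gromov inequality \cite[Appendix C]{Gromov} compares a positively curved manifold with a sphere of the same dimension. Bakry and Ledoux \cite{BL} proved the dimension-free version: a diffusion satisfying the condition $\CD(K,\infty)$ of Bakry and \'Emery \cite{BE} with $K>0$ has at least the isoperimetric profile of a Gaussian measure of variance $1/K$. For a set of measure $v$ whose ratio of perimeter to measure is $h$, this gives
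\begin{equation}\label{eq:BL}
 h^2\ge(2-o(1))K\log(1/v)\qquad(v\to0).
\end{equation}
E.~Milman \cite{Milman} showed more generally that concentration of measure implies isoperimetry when the curvature is non-negative. Ledoux \cite{Ledoux} gave a semigroup approach to this theorem.

Let $G=(V,E)$ be a finite connected simple graph with maximum degree $\Delta$, non-normalized Laplacian $L$ and uniform probability measure $\pi$. Let $\partial A$ be the set of edges leaving a nonempty set $A\subseteq V$, and put
\[
 h(A)=\frac{|\partial A|}{|A|},\qquad \ell(A)=\log\frac1{\pi(A)}.
\]
We write $\cE(f,g)=-\pi(fLg)$, $\cE(f)=\cE(f,f)$ and $\Ent(f)=\pi(f\log f)-\pi(f)\log\pi(f)$. The letters $c,C$ denote positive universal constants, which may change from line to line.

Suppose that $G$ satisfies $\CD(2,\infty)$, as hypercubes do. Then its spectral gap satisfies $\lambda_1\ge2$ and its diameter is at most $\Delta$. Liu, M\"unch and Peyerimhoff \cite{LMP} proved the associated rigidity theorems for the hypercube. Ding, Liu and Zhou determined the structure of the \emph{Lichnerowicz-sharp} graphs, for which $\lambda_1=2$ \cite{DLZ1,DLZ2}. They also proved that $|V|\le2^\Delta$, with equality only for hypercubes \cite{DLZ3}. On regular graphs, the last result is the case $|A|=1$ of the inequality
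\begin{equation}\label{eq:Harper}
 h(A)\ge\log_2\frac{|V|}{|A|},
\end{equation}
which holds on hypercubes by Harper's theorem \cite{Harper}. This makes \eqref{eq:Harper} the natural candidate for a discrete L\'evy--Gromov inequality.

For general small sets, the best bound that we know of comes from the following theorem.

\begin{theorem}[Salez--Youssef \cite{SY}]\label{thm:SY}
If $G$ satisfies $\CD(K,\infty)$ with $K>0$, then $\Ent(f^2)\le CK^{-1}\log(1+\Delta)\,\cE(f)$ for all $f$. In particular, $h(A)\log(1+\Delta)\ge cK\ell(A)$.
\end{theorem}

This bound degenerates as the degree grows. The degree-free bounds given by the Lichnerowicz estimate and by the Buser inequality of Klartag, Kozma, Ralli and Tetali \cite{KKRT} do not improve as $\pi(A)\to0$.

\subsection{Main results}
Our proofs apply equally to \emph{weighted graphs}. By this we always mean finite irreducible reversible Markov chains whose non-zero jump rates are at least $1$. Every finite irreducible reversible chain has this form after a rescaling of time. For a weighted graph, $\pi$ is the stationary law and $h(A)=\cE(\one_A)/\pi(A)$.

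\begin{theorem}[L\'evy--Gromov inequality for graphs]\label{thm:LG}
Let $G$ be a weighted graph satisfying $\CD(K,\infty)$ with $K>0$, and let $0<\pi(A)\le1/2$. Then
\begin{equation}\label{eq:LG}
 h(A)\log\bigl(1+h(A)\bigr)\ge cK\ell(A).
\end{equation}
Moreover, for each $\varepsilon>0$ there is a number $T_\varepsilon$, depending only on $\varepsilon$, such that \eqref{eq:LG} holds with $c=2-\varepsilon$ whenever $\ell(A)\ge T_\varepsilon$ and $K\ell(A)\ge T_\varepsilon$.
\end{theorem}

For $h(A)\le1$ this is the Gaussian inequality \eqref{eq:BL} up to a constant. For large $h(A)$ it falls short of \eqref{eq:Harper} by a logarithm, and the logarithm is necessary. To state this, let
\[
 \cI_K(v)=\inf\{h(A):\ G\text{ is a weighted graph satisfying }\CD(K,\infty),\ 0<\pi(A)\le v\},
\]
and let $\Theta$ be the inverse of the function $h\mapsto h\log(1+h)$ on $[0,\infty)$.

\begin{theorem}[The optimal profile]\label{thm:profile}
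Let $K>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $0<v\le1/2$,
\[
 c\bigl(K+\Theta(K\log\tfrac1v)\bigr)\le\cI_K(v)\le C\bigl(K+\Theta(K\log\tfrac1v)\bigr).
\]
\item As $v\to0$,
\[
 \cI_K(v)=(2K+o(1))\frac{\log(1/v)}{\log\log(1/v)}.
\]
\item If $K$ is an integer, then \textup{(ii)} remains true when the infimum is restricted to regular unweighted graphs. For $K=2$, it may be restricted further to regular Lichnerowicz-sharp graphs.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:Harper} fails by an unbounded factor on regular graphs satisfying $\CD(2,\infty)$. We do not determine the best constant in \eqref{eq:LG} outside the regime stated in Theorem~\ref{thm:LG}.

Inequality \eqref{eq:LG} follows from a theorem that needs only non-negative curvature. Write $|\nabla f|^2=2\Gamma(f)$ and $\pi_A=\pi(\,\cdot\mid A)$. The quantity
\[
 W(A)=\sup\{\pi_A(f)-\pi(f):\ |\nabla f|\le1\}
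\]
measures how far $A$ is from the bulk of the graph, and is bounded by any concentration inequality for Lipschitz functions.

\begin{theorem}[Concentration implies isoperimetry]\label{thm:Milman}
Let $G$ be a weighted graph satisfying $\CD(0,\infty)$, and let $0<\pi(A)\le1/2$. Then
\[
 \min\bigl\{h(A),\sqrt{h(A)}\bigr\}\log\bigl(2+h(A)\bigr)\ge c\,\frac{\ell(A)}{W(A)}.
\]
\end{theorem}

We turn to functional inequalities. Let $\lambda(A)$ be the first Dirichlet eigenvalue of $A$, that is, the minimum of $\cE(f)$ over functions supported in $A$ with $\pi(f^2)=1$.

\begin{theorem}\label{thm:Sobolev}
Let $G$ be a weighted graph satisfying $\CD(K,\infty)$ with $K>0$. Put $\Lambda(r)=Kr/\log(2+Kr)$ and $\pi_{\min}=\min_x\pi(x)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<\pi(A)\le1/2$, then $\lambda(A)\ge c\Lambda(\ell(A))$.
\item If $f$ has median $0$ and $\pi(f^2)=1$, then $\pi\bigl(f^2\Lambda(\log(2+f^2))\bigr)\le C\cE(f)$.
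\item For every $f$,
\[
 \Ent(f^2)\le\frac CK\log\Bigl(2+K\log\frac1{\pi_{\min}}\Bigr)\cE(f).
\]
\end{enumerate}
\end{theorem}

For an unweighted graph of minimum degree $\delta$, applying \eqref{eq:LG} to one vertex gives $K\log|V|\le C\delta\log(1+\delta)$. Hence (iii) contains Theorem~\ref{thm:SY}, up to the value of the constant. Finally, the loss of a logarithm cannot be avoided by passing to the weaker \emph{modified} log-Sobolev inequality.

\begin{theorem}\label{thm:MLSI}
For all $K,\varepsilon>0$ there are a regular unweighted graph satisfying $\CD(K,\infty)$ and a positive function $f$ on it with $\cE(f,\log f)<\varepsilon\Ent(f)$. For $K=2$ the graph may be chosen Lichnerowicz-sharp.
\end{theorem}

\subsection{Gaussian versus Poisson models}
The model behind Theorem~\ref{thm:profile} is the chain on $\{0,1,2,\dots\}$ that moves up at rate $1$ and moves down from $k$ at rate $2Kk$. Its stationary law is Poisson. For large $k$, the tail $\{k,k+1,\dots\}$ has $h\sim2Kk$ and $\ell\sim k\log k$. For small $K$ the law is nearly Gaussian around its mean. This explains the two regimes of \eqref{eq:LG}.

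The curvature of this chain is known \cite{Chafai}, and so is the failure of the log-Sobolev inequality for Poisson measures \cite{BoL}. What is new is that no graph does essentially worse, and that the chain can be realized in regular simple graphs without loss of curvature. Theorem~\ref{thm:MLSI} has a precursor in M\"unch's three-point counterexample to the Peres--Tetali conjecture \cite{Munch}, which relies on a jump rate tending to zero.

Discrete results in the spirit of Milman's theorem were obtained by Erbar and Fathi \cite{EF} for entropic curvature and by M\"unch \cite{Munch} for Ollivier curvature. Chen, Chen and Zhang \cite{CCZ} study isoperimetry for measures on the discrete cube through the Bakry--\'Emery condition and a reinforced form of it. The recent volume doubling and log-Harnack theorems under $\CD(0,\infty)$ \cite{GHH,DLZ4} have constants that depend on the degree.

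\subsection{Proof strategy}
On a manifold one would use a gradient estimate for $u=\log g$, where $g$ is a bounded positive solution of a linear equation, as in Hamilton's work \cite{Hamilton}. This requires the chain rule. On a graph, the approximate chain rule of \cite{SY,PS} loses a factor $1+\theta$, where $\theta$ is the largest drop of $u$ along an edge. In those papers $\theta$ is bounded uniformly, which is the source of the factor $\log\Delta$.

We do not bound $\theta$. We show instead that if $u$ drops by more than $\tau$ along even one edge at $x$, then the random walk from $x$ is likely to lose one unit of $u$ within time $O(e^{-\tau})$. Since $u$ has limited oscillation, the walk spends very little time at such vertices (Lemma~\ref{lem:steep}). Bochner's inequality converts this bound on occupation times into a \emph{pointwise} gradient bound for the resolvent of $u$, in which the degree does not appear (Theorem~\ref{thm:gradient}). The isoperimetric inequalities follow by taking for $g$ a potential of the set $A$.

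\section{Preliminary}
A weighted graph is a finite set $V$ with $|V|\ge2$, a positive probability measure $\pi$, and rates $q(x,y)\in\{0\}\cup[1,\infty)$ such that $q(x,x)=0$ and $\pi(x)q(x,y)=\pi(y)q(y,x)$. We write $x\sim y$ if $q(x,y)>0$, and we assume that the resulting graph is connected. Unweighted graphs are the case $q\in\{0,1\}$. Set
\[
 Lf(x)=\sum_yq(x,y)(f(y)-f(x)),\qquad
 2\Gamma(f,g)(x)=\sum_yq(x,y)(f(y)-f(x))(g(y)-g(x)),
\]
as well as $\Gamma(f)=\Gamma(f,f)$ and $2\Gamma_2(f)=L\Gamma(f)-2\Gamma(f,Lf)$. Recall that $|\nabla f|^2=2\Gamma(f)$, and let $\|\nabla f\|_\infty=\max_x|\nabla f|(x)$. The lower bound on the rates is used only through
\begin{equation}\label{eq:edge}
 |f(x)-f(y)|\le|\nabla f|(y)\qquad(x\sim y).
\end{equation}

\begin{definition}
The graph satisfies $\CD(K,\infty)$ if $\Gamma_2(f)\ge K\Gamma(f)$ for all $f$, that is, if
\begin{equation}\label{eq:Bochner}
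 L|\nabla f|^2\ge4\Gamma(f,Lf)+2K|\nabla f|^2 .
\end{equation}
\end{definition}

If $f(x)=0$, then expanding the definitions gives
\begin{equation}\label{eq:expand}
 4\Gamma_2(f)(x)=\sum_{y,z}q(x,y)q(y,z)\bigl[(f(z)-2f(y))^2-f(y)^2\bigr]
 +2(Lf(x))^2-|\nabla f|^2(x)\sum_yq(x,y).
\end{equation}

Let $P_t=e^{tL}$. For $\alpha>0$, let $R_\alpha=(\alpha-L)^{-1}=\int_0^\infty e^{-\alpha t}P_t\,dt$. These operators commute and preserve positivity. Moreover $\alpha R_\alpha1=1$ and $\pi(\alpha R_\alpha f)=\pi(f)$. We use two standard consequences of the curvature condition.

\begin{lemma}[\cite{BGL,LinLiu}]
If $G$ satisfies $\CD(K,\infty)$ with $K\ge0$, then for all $f$ and all $t>0$,
\begin{align}
 |\nabla P_tf|^2&\le e^{-2Kt}P_t|\nabla f|^2,\label{eq:commute}\\
 t|\nabla P_tf|^2&\le P_t(f^2)-(P_tf)^2.\label{eq:reverse}
\end{align}
In particular, $\|\nabla P_t\one_A\|_\infty\le1/(2\sqrt t)$ for every set $A$.
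\end{lemma}

A function $g\ge0$ is \emph{$\alpha$-superharmonic} if $Lg\le\alpha g$. In that case $\partial_tP_tg\le\alpha P_tg$, so $P_tg\le e^{\alpha t}g$. The class of such functions contains the non-negative constants and all $R_\alpha f$ with $f\ge0$. It is closed under sums, positive multiples and minima.

\section{A logarithmic gradient estimate}
Throughout this section, $G$ satisfies $\CD(K,\infty)$ with $K\ge0$. We fix $\alpha>0$ and a function $u$ such that $e^u$ is $\alpha$-superharmonic, and we put $m=1+\max u-\min u$.

\begin{theorem}\label{thm:gradient}
Let $\beta\ge0$ satisfy $\kappa:=2K+2\beta-\alpha>0$, and suppose that $(\beta-L)U-u$ is constant. Then, for every $\tau\ge3$,
\begin{equation}\label{eq:gradient}
 \|\nabla U\|_\infty\le\sqrt{\frac{(\tau+3)m}{\kappa}}\,\Bigl(1+32\sqrt{\kappa me^{-\tau}}\Bigr).
\end{equation}
In particular, the choice $\tau=3+\log(1+\kappa m)$ gives
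\begin{equation}\label{eq:gradient2}
 \|\nabla U\|_\infty^2\le C\,\frac m\kappa\log(2+\kappa m).
\end{equation}
\end{theorem}

For the proof, define
\[
 \sigma=\alpha-Lu,\qquad \theta(x)=\max_{y\sim x}\,(u(x)-u(y))_+,\qquad \Upsilon(r)=e^r-1-r\ge0 .
\]
The middle inequality in the next lemma is a pointwise form of the approximate chain rule in \cite{SY,PS}.

\begin{lemma}\label{lem:chain}
We have $\sigma\ge0$, $|\nabla u|^2\le(2+\theta)\sigma$ and $R_\alpha\sigma\le m$.
\end{lemma}
\begin{proof}
Since $e^{-u}Le^u\le\alpha$,
\[
 \sigma(x)\ge(e^{-u}Le^u-Lu)(x)=\sum_yq(x,y)\Upsilon(u(y)-u(x))\ge0.
\]
For $r\ge0$ we have $2\Upsilon(r)\ge r^2$ and
\[
 (2+r)\Upsilon(-r)-r^2=(2+r)e^{-r}+r-2\ge0,
\]
because the last expression vanishes at $0$ and is non-decreasing. This proves the second assertion. Finally, $R_\alpha\sigma=1+u-\alpha R_\alpha u\le m$.
\end{proof}

The main step is that the walk spends little time where $\theta$ is large.

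\begin{lemma}\label{lem:steep}
For every $\tau\ge3$, we have $R_\alpha\one_{\{\theta>\tau\}}\le256\,me^{-\tau}$ at every vertex.
\end{lemma}
\begin{proof}
Put $s=16e^{1-\tau}$. Let $\theta(x)>\tau$, and choose $y\sim x$ with $u(y)<u(x)-\tau$. Define the function $Z=u-u(x)-\alpha s$ and the set $B=\{Z>-1\}$. Since $P_se^u\le e^{\alpha s}e^u$,
\[
 P_se^Z(x)\le1,\qquad P_se^Z(y)\le e^{-\tau}.
\]
The second inequality gives $P_s\one_B(y)\le e^{1-\tau}\le1/4$. By \eqref{eq:edge} and \eqref{eq:reverse} at $y$,
\[
 P_s\one_B(x)\le P_s\one_B(y)+\sqrt{P_s\one_B(y)/s}\le\tfrac14+\tfrac14=\tfrac12.
\]
Outside $B$ we have $\Upsilon(Z)\ge\Upsilon(-1)=1/e$. Therefore
\[
 \frac1{2e}\le P_s\bigl(\Upsilon(Z)\bigr)(x)\le-P_sZ(x)=\alpha s+u(x)-P_su(x)=\int_0^sP_t\sigma(x)\,dt.
\]
As $\sigma\ge0$, it follows that $\one_{\{\theta>\tau\}}\le2e\int_0^sP_t\sigma\,dt$ on all of $V$. Applying $R_\alpha$ and Lemma~\ref{lem:chain}, we obtain $R_\alpha\one_{\{\theta>\tau\}}\le2esm=32e^2me^{-\tau}\le256\,me^{-\tau}$.
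\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Write $|\nabla u|=a_0+a_1$, where $a_0=|\nabla u|\one_{\{\theta\le\tau\}}$ and $a_1=|\nabla u|\one_{\{\theta>\tau\}}$. Lemma~\ref{lem:chain} gives $R_\alpha(a_0^2)\le(\tau+2)m$. From Lemma~\ref{lem:steep} and the identity
\[
 (2+\theta)\one_{\{\theta>\tau\}}=(2+\tau)\one_{\{\theta>\tau\}}+\int_\tau^\infty\one_{\{\theta>r\}}\,dr,
\]
we get $R_\alpha\bigl((2+\theta)\one_{\{\theta>\tau\}}\bigr)\le256(\tau+3)me^{-\tau}$. Lemma~\ref{lem:chain} and the Cauchy--Schwarz inequality for the positive kernel $R_\alpha$ now yield
\[
 R_\alpha a_1\le\sqrt{R_\alpha\sigma}\,\sqrt{R_\alpha\bigl((2+\theta)\one_{\{\theta>\tau\}}\bigr)}\le16m\sqrt{(\tau+3)e^{-\tau}}.
\]

Let $w=|\nabla U|$. Since $LU$ and $\beta U-u$ differ by a constant,
\[
 4\Gamma(U,LU)=2\beta w^2-4\Gamma(U,u)\ge2\beta w^2-2w|\nabla u|.
\]
Hence \eqref{eq:Bochner} gives
\[
 (\alpha-L)(w^2)\le-\kappa w^2+2wa_0+2wa_1\le\frac{a_0^2}\kappa+2\|w\|_\infty a_1.
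\]
Apply $R_\alpha$ and take the maximum over $V$:
\[
 \|w\|_\infty^2\le\frac{(\tau+2)m}\kappa+32m\sqrt{(\tau+3)e^{-\tau}}\,\|w\|_\infty .
\]
For non-negative numbers, $z^2\le X+Yz$ implies $z\le\sqrt X+Y$. This proves \eqref{eq:gradient}.
\end{proof}

\section{Isoperimetric inequalities}
\subsection{From concentration to isoperimetry}
For a probability measure $\mu$ on $V$, define
\[
 W(\mu)=\sup_{\|\nabla f\|_\infty\le1}\bigl(\mu(f)-\pi(f)\bigr),\qquad
 \eta(\mu)=\sup_{\|\nabla f\|_\infty\le1}\mu(-Lf).
\]
Both are positive when $\mu\ne\pi$, and $W(\pi_A)=W(A)$. The first is a transport distance, and the second plays the role of the square root of the Fisher information. Part (iii) below is a transport--information inequality of the kind proved by Fathi and Shu \cite{FS}.

\begin{lemma}\label{lem:eta}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\eta(\pi_A)\le\min\{h(A),\sqrt{h(A)}\}$.
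\item If $\pi(g^2)=1$, then $\eta(g^2\pi)^2\le2\cE(g)$.
\item If $G$ satisfies $\CD(K,\infty)$ with $K>0$, then $W(\mu)\le\eta(\mu)/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\|\nabla f\|_\infty\le1$. By reversibility,
\[
 \pi_A(-Lf)=\sum_{x\in A,\ y\notin A}\pi_A(x)q(x,y)(f(x)-f(y)).
\]
The weights in this sum add up to $h(A)$. So the sum is at most $h(A)$ by \eqref{eq:edge}, and at most $\sqrt{h(A)\,\pi_A(|\nabla f|^2)}$ by Cauchy--Schwarz. This proves (i).

For (ii), factor $g(x)^2-g(y)^2$ and use Cauchy--Schwarz together with $(g(x)+g(y))^2\le2g(x)^2+2g(y)^2$. This gives $\cE(g^2,f)^2\le2\cE(g)\,\pi(g^2|\nabla f|^2)\le2\cE(g)$.

For (iii), write $\mu(f)-\pi(f)=\int_0^\infty\mu(-LP_tf)\,dt$. By \eqref{eq:commute}, the integrand is at most $\eta(\mu)e^{-Kt}$.
\end{proof}

The following inequality has the shape of the HWI inequality of Otto and Villani \cite{OV}.

\begin{theorem}\label{thm:HWI}
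Let $G$ satisfy $\CD(0,\infty)$. If $\pi(A)\le1/2$ and $\mu$ is a probability measure supported in $A$, then
\[
 \ell(A)\le C\,W(\mu)\,\eta(\mu)\log\bigl(2+\eta(\mu)\bigr).
\]
\end{theorem}
\begin{proof}
Abbreviate the three quantities to $\ell$, $W$ and $\eta$. As in the semigroup proof of Buser's inequality (see \cite{KKRT}), for $s>0$ we have
\begin{equation}\label{eq:Buser}
 1-\mu(P_s\one_A)=\int_0^s\mu(-LP_t\one_A)\,dt\le\int_0^s\frac{\eta\,dt}{2\sqrt t}=\eta\sqrt s.
\end{equation}
Also $\mu(P_s\one_A)-\pi(A)\le W/(2\sqrt s)$. Adding these two bounds at $s=W/(2\eta)$ gives $\eta W\ge1/8$. This proves the theorem for bounded $\ell$, and the theorem is trivial if $\eta W\ge\ell$. We may therefore assume that $\ell\ge100$ and $\eta W\le\ell$.

Set
\[
 \alpha=\frac\eta W,\qquad s=\frac1{4\eta^2},\qquad f=P_s\one_A,\qquad g=R_\alpha\bigl(|(\alpha-L)f|\bigr).
\]
Then $\mu(f)\ge1/2$ by \eqref{eq:Buser}. The function $g$ is $\alpha$-superharmonic and $g\ge f$. By the spectral theorem, $LP_s$ has norm at most $1/s$ on $L^2(\pi)$, so
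\[
 \pi(g)\le\frac1\alpha\|(\alpha-L)f\|_{L^2(\pi)}\le\Bigl(1+\frac1{\alpha s}\Bigr)\sqrt{\pi(A)}=(1+4\eta W)e^{-\ell/2}.
\]
Let $u=\log\bigl(1+e^{\ell/2}\min\{g,1\}\bigr)$. Then $e^u$ is $\alpha$-superharmonic and $1+\max u-\min u\le\ell$. Since $0\le f\le1$, concavity of the logarithm gives $u\ge f\log(1+e^{\ell/2})\ge\ell f/2$. Thus $\mu(u)\ge\ell/4$. By Jensen's inequality, $\pi(u)\le\log(2+4\ell)\le\ell/8$.

Put $U=R_\alpha u$, so that $u=\alpha U-LU$. Then
\[
 \frac\ell8\le\mu(u)-\pi(u)=\alpha\bigl(\mu(U)-\pi(U)\bigr)+\mu(-LU)\le2\eta\|\nabla U\|_\infty .
\]
Apply \eqref{eq:gradient2} with $K=0$ and $\beta=\kappa=\alpha$. We get $\ell^2\le C\eta^2(\ell/\alpha)\log(2+\alpha\ell)$. In terms of $z=\ell/(\eta W)\ge1$, this reads
\[
 z\le C\log(2+\eta^2z)\le2C\log(2+\eta)+C\log z.
\]
Since $C\log z-z/2$ is bounded above, $z$ is at most a universal multiple of $\log(2+\eta)$.
\end{proof}

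\begin{proof}[Proof of Theorem~\ref{thm:Milman}]
Apply Theorem~\ref{thm:HWI} to $\mu=\pi_A$ and use Lemma~\ref{lem:eta}(i).
\end{proof}

\begin{corollary}
Let $G$ satisfy $\CD(0,\infty)$, and let $p\ge1$ and $\rho>0$. Suppose that $\pi(f\ge\pi(f)+r)\le e^{-(r/\rho)^p}$ whenever $|\nabla f|\le1$ and $r>0$. Then, for $0<\pi(A)\le1/2$,
\[
 \min\bigl\{h(A),\sqrt{h(A)}\bigr\}\log\bigl(2+h(A)\bigr)\ge\frac c\rho\,\ell(A)^{1-1/p}.
\]
\end{corollary}
\begin{proof}
With $\ell=\ell(A)$, we have $W(A)\le\int_0^\infty\min\{1,e^{\ell-(r/\rho)^p}\}\,dr\le\rho(\ell^{1/p}+1)\le3\rho\ell^{1/p}$.
\end{proof}

\subsection{Positive curvature}
Let $G$ satisfy $\CD(K,\infty)$ with $K>0$. Theorem~\ref{thm:HWI} and Lemma~\ref{lem:eta}(iii) give
\begin{equation}\label{eq:master}
 \eta(\mu)^2\log\bigl(2+\eta(\mu)\bigr)\ge cK\ell(A)\qquad\text{if }\mu(A)=1\text{ and }\pi(A)\le\tfrac12.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:LG}]
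Write $h=h(A)$ and $\ell=\ell(A)$. For $\mu=\pi_A$, the left side of \eqref{eq:master} is at most $\min\{h^2,h\}\log(2+h)\le Ch\log(1+h)$. This proves \eqref{eq:LG}.

We now prove the sharp form. Fix $\xi\in(0,1)$. Below, $o(1)$ denotes an error that tends to zero as $\min\{\ell,K\ell\}\to\infty$, at a rate depending only on $\xi$. We may assume $h\le K\ell$, since otherwise $h\log(1+h)\ge2K\ell$ once $K\ell\ge e^2$. Set
\[
 \alpha=\xi K,\qquad g=R_\alpha\bigl(((\alpha-L)\one_A)_+\bigr),\qquad u=\log\bigl(1+e^{\ell}\min\{g,1\}\bigr).
\]
Then $g\ge\one_A$. The function $(\alpha-L)\one_A$ is positive exactly on $A$, so
\[
 \pi(g)=\pi(A)(1+h/\alpha)\le e^{-\ell}(1+\ell/\xi).
\]
Consequently $u\ge\ell$ on $A$ and $\pi(u)\le\log(2+\ell/\xi)$. Moreover, $e^u$ is $\alpha$-superharmonic and $m=1+\max u-\min u\le\ell+2$.

Let $U$ solve $-LU=u-\pi(u)$. By Lemma~\ref{lem:eta}(i),
\[
 (1-o(1))\ell\le\pi_A(u)-\pi(u)=\pi_A(-LU)\le\sqrt h\,\|\nabla U\|_\infty.
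\]
Apply \eqref{eq:gradient} with $\beta=0$, $\kappa=(2-\xi)K$ and $\tau=(1+\xi)\log(K\ell)$. Then $\kappa me^{-\tau}=o(1)$, and hence
\[
 \|\nabla U\|_\infty^2\le(1+o(1))\frac{1+\xi}{2-\xi}\cdot\frac{\ell\log(K\ell)}K.
\]
The last two displays give
\begin{equation}\label{eq:sharp}
 h\ge(1-o(1))\frac{2-\xi}{1+\xi}\cdot\frac{K\ell}{\log(K\ell)}.
\end{equation}
In particular $\log(1+h)\ge(1-o(1))\log(K\ell)$. Multiplying these two bounds and choosing $\xi$ small completes the proof.
\end{proof}

\section{Birth--death chains and their regular lifts}
\subsection{Curvature of birth--death chains}
Consider the chain on $\{0,\dots,N\}$ with positive rates $b_k=q(k,k+1)$ for $k<N$ and $d_k=q(k,k-1)$ for $k>0$. Put $b_N=d_0=0$. For $1\le k\le N$, write $b_k'=b_k-b_{k-1}$ and $d_k'=d_k-d_{k-1}$. Fix $K>0$.

Let $f(k)=0$, $f(k+1)=p$ and $f(k-1)=r$. Expand $4\Gamma_2(f)(k)-2K|\nabla f|^2(k)$ by \eqref{eq:expand}, and discard the squares $(f(z)-2f(y))^2$ with $z=k\pm2$. What remains is
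\begin{align*}
 Q_k(p,r)&=b_k(3d_{k+1}-b_{k+1})p^2+d_k(3b_{k-1}-d_{k-1})r^2\\
 &\qquad+2(b_kp+d_kr)^2-(b_k+d_k+2K)(b_kp^2+d_kr^2)\\
 &=2b_kd_k(p+r)^2+b_k(3d_{k+1}'-b_{k+1}'-2K)p^2+d_k(d_k'-3b_k'-2K)r^2.
\end{align*}
Here $Q_0$ is a form in $p$ alone, and $Q_N$ is a form in $r$ alone.

\begin{lemma}\label{lem:BD}
Suppose that
\begin{equation}\label{eq:BD}
 d_k'\ge2K+3(b_k')_+\qquad(1\le k\le N).
\end{equation}
Then every $Q_k$ is positive definite, and the chain satisfies $\CD(K,\infty)$.
\end{lemma}
\begin{proof}
In the last expression for $Q_k$, the coefficient of the second square is positive for $k<N$. That of the third square is non-negative, and it is positive for $k=N$ because $b_N'<0$. The coefficient of $(p+r)^2$ is positive for $0<k<N$.
\end{proof}

\subsection{Regular lifts}
We realize such chains as quotients of regular simple graphs. The construction resembles the graph bundles used in \cite{DLZ1}, except that two fibers may be joined by two different matchings. The edges between fibers force a test function for the curvature to be nearly constant on the relevant part of each level.

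\begin{proposition}\label{prop:lift}
Suppose that \eqref{eq:BD} holds, that $b_0,\dots,b_{N-1}\ge2$ are integers, that $d_1,\dots,d_N$ are even integers, and that
\begin{equation}\label{eq:regular}
 0\le b_j'+d_j'<d_j\qquad(1\le j\le N).
\end{equation}
Then there is a connected regular unweighted graph satisfying $\CD(K,\infty)$, with a partition $V=V_0\sqcup\dots\sqcup V_N$ of the following kind. Each vertex of $V_k$ has $b_k$ neighbours in $V_{k+1}$ and $d_k$ neighbours in $V_{k-1}$, and its remaining neighbours lie in $V_k$. In particular, $k\mapsto\pi(V_k)$ is the stationary law of the chain.
\end{proposition}
\begin{proof}
\emph{Step 1: the fiber.} Let
\[
 J=\prod_{j=1}^N(\Z_{b_{j-1}}\times\Z_{d_j}),\qquad
 F_k=\prod_{j\le k}\Z_{b_{j-1}}\times\prod_{j>k}\Z_{d_j}\quad(0\le k\le N).
\]
Define a graph $F$ on the disjoint union of the $F_k$ by joining $x\in F_{k-1}$ to $y\in F_k$ when they agree outside the $k$-th coordinate. A vertex of $F_k$ has $b_k$ neighbours in $F_{k+1}$ and $d_k$ neighbours in $F_{k-1}$. Each $F_k$ is a quotient of the abelian group $J$, and translation defines an action of $J$ on $F$ by automorphisms.

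Let $D=-D$ be the set of elements of $J$ that fix no vertex of $F$. Any two distinct vertices of $F_k$ differ by an element of $D$. Indeed, suppose that they differ in coordinate $j$. Only one component of the $j$-th factor of $J$ acts on $F_k$, so we may choose a translation between them for which both components are non-zero. Such a translation changes the $j$-th coordinate on every level.

\emph{Step 2: the graph.} Let
\[
 T=\{(0,a,a'):a\ne a'\}\cup\{(a,a,a'):a=a'\text{ or }a\in D\}\subseteq J^3.
\]
The following properties are immediate.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T=-T$ contains the subgroups $T_1=\{(0,a,0)\}$, $T_2=\{(0,0,a)\}$ and $T_3=\{(a,a,a)\}$, and $T\subseteq(T_1+T_2)\cup(T_3+T_2)$.
\item For $a\in D$, the element $(a,0,0)=(a,a,0)-(0,a,0)$ lies in $T-T=T+T$.
\item If two distinct elements of $T$ have the same last two coordinates, then their first coordinates differ by an element of $D$.
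\end{enumerate}
Let $M$ be a large integer. The group $\Omega=J^3\times\Z_M$ acts coordinatewise on $V=F\times J^2\times\Z_M$, and its orbits are the levels $V_k=F_k\times J^2\times\Z_M$. We call the copies of $F$ in $V$ \emph{fibers}, and their edges \emph{vertical}.

For each $j$, choose a symmetric subset of $\Z_{d_j}\setminus\{0\}$ of size $b_j'+d_j'$. This is possible by \eqref{eq:regular}, since $d_j$ is even. Regard these sets as subsets of the first factor $J$ of $\Omega$, and let $S_0$ be their union. Put $S_1=T\times\Z_M$ and $S=S_0\cup S_1$. The graph $G$ has the vertical edges, together with the edges $\{x,x+s\}$ for all $s\in S$ with $x+s\ne x$.

Let $x\in V_k$. By (c), the vertices $x+s$ with $s\in S_1\setminus\{0\}$ are distinct, and they lie outside the fiber of $x$. An element of $S_0$ with index $j$ fixes $x$ if $j\le k$. Those with $j>k$ send $x$ to distinct other vertices of its fiber. Hence
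\[
 \deg(x)=b_k+d_k+|S_1|-1+\sum_{j>k}(b_j'+d_j')=|S_1|-1+d_N.
\]
So $G$ is regular. It is connected because $S_1$ generates $\Omega$. It remains to prove $\CD(K,\infty)$.

\emph{Step 3: a formula for $\Gamma_2$.} Put $\partial_sf(x)=f(x+s)-f(x)$, and let the index $\mathrm v$ refer to the graph of vertical edges. By Step 2,
\[
 L=L_{\mathrm v}+\sum_{s\in S}\partial_s,\qquad |\nabla f|^2=|\nabla_{\mathrm v}f|^2+\sum_{s\in S}(\partial_sf)^2.
\]
Each $\partial_s$ commutes with $L$, so $L((\partial_sf)^2)-2\partial_sf\,\partial_sLf=|\nabla\partial_sf|^2$. Translations preserve vertical edges, so $\partial_s|\nabla_{\mathrm v}f|^2-4\Gamma_{\mathrm v}(f,\partial_sf)=|\nabla_{\mathrm v}\partial_sf|^2$. Summing over $s$ gives
\begin{equation}\label{eq:split}
 4\Gamma_2(f)=4\Gamma_{2,\mathrm v}(f)+\cP,\qquad
 \cP=\sum_{s,s'\in S}(\partial_s\partial_{s'}f)^2+2\sum_{s\in S}|\nabla_{\mathrm v}\partial_sf|^2.
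\end{equation}

\emph{Step 4: what $\cP$ controls.} Fix $x\in V_k$ and $f$ with $f(x)=0$, and evaluate $\cP$ at $x$. Let
\[
 \cN=\sum_{x'}f(x')^2+\sum_{y,y'}(f(y)-f(y'))^2.
\]
Here $x'$ runs over the vertices in the same fiber and level as $x$, and $y,y'$ run over pairs of vertical neighbours of $x$ lying in a common level. We claim that
\begin{equation}\label{eq:pinned}
 \cN+\sum_{s\in S}(\partial_sf(x))^2=O(\cP/M),
\end{equation}
where implied constants are independent of $M$ and $f$.

Put $\varphi(\omega)=f(x+\omega)$, so that $\partial_s\partial_{s'}f(x)=\varphi(s+s')-\varphi(s)-\varphi(s')$. For $t\in J^3$, let $n(t)=\sum_{i\in\Z_M}\varphi(t,i)^2$. Let $\Sigma$ be one of the three subgroups $T_l\times\Z_M\subseteq S$. For $s\in\Sigma$,
\[
 \sum_{s'\in\Sigma}\partial_s\partial_{s'}f(x)=-|\Sigma|\varphi(s).
\]
By Cauchy--Schwarz, $\sum_{s\in\Sigma}\varphi(s)^2\le\cP/|\Sigma|$. Thus $n(t)\le\cP/M$ for $t\in T_1\cup T_2\cup T_3$.

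For $t,t'\in T$ and $j\in\Z_M$, the $M$ decompositions $(t+t',j)=(t,i)+(t',j-i)$ give
\begin{equation}\label{eq:sum}
 M\varphi(t+t',j)^2\le3\sum_{i\in\Z_M}\bigl(\partial_{(t,i)}\partial_{(t',j-i)}f(x)\bigr)^2+3n(t)+3n(t').
\end{equation}
Summing over $j$ and using (a), we find $n(t)\le9\cP/M$ for every $t\in T$. Next, \eqref{eq:sum} with $j=0$, together with (b) and Step 1, gives $f(x')^2=O(\cP/M)$ for every $x'$ as above. These two bounds control the terms of \eqref{eq:pinned} with $s\in S_1$ and $s\in S_0$ respectively, as well as the first sum in $\cN$.

If $y$ is a vertical neighbour of $x$, it follows that
\[
 \sum_{s\in S}(\partial_sf(y))^2\le2\sum_{s\in S}|\nabla_{\mathrm v}\partial_sf|^2(x)+2\sum_{s\in S}(\partial_sf(x))^2=O(\cP).
\]
Let $y'\ne y$ be a vertical neighbour of $x$ in the level of $y$. By Step 1 and (b), there are $t,t'\in T$ with $y+(t,i)=y'+(t',i)$ for all $i\in\Z_M$. Hence
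\[
 f(y')-f(y)=\partial_{(t,i)}f(y)-\partial_{(t',i)}f(y').
\]
Squaring and averaging over $i$ gives $(f(y')-f(y))^2=O(\cP/M)$. This proves \eqref{eq:pinned}.

\emph{Step 5: conclusion.} Expand $4\Gamma_{2,\mathrm v}(f)(x)-2K|\nabla_{\mathrm v}f|^2(x)$ by \eqref{eq:expand}, and discard the squares $(f(z)-2f(y))^2$ with $z\in V_{k\pm2}$. Call the result $\cQ$. Both $\cQ$ and $\cN$ are quadratic forms, independent of $M$, in the values of $f$ at the vertices $x'\ne x$ and at the vertical neighbours of $x$.

On the kernel of $\cN$, the form $\cQ$ equals $Q_k$, which is positive definite by Lemma~\ref{lem:BD}. By compactness of the unit sphere, $\cQ+B\cN\ge0$ for some $B>0$ independent of $M$. Now \eqref{eq:split} and \eqref{eq:pinned} give
\[
 4\Gamma_2(f)(x)-2K|\nabla f|^2(x)\ge\cP-B\cN-2K\sum_{s\in S}(\partial_sf(x))^2\ge\bigl(1-O(1/M)\bigr)\cP.
\]
Up to translation there are only $N+1$ choices of $x$. So $G$ satisfies $\CD(K,\infty)$ when $M$ is large.
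\end{proof}

\subsection{The optimal profile}
\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The function $\Theta$ is increasing and concave with $\Theta(0)=0$. So multiplying its argument by a constant changes it by at most a constant factor. The lower bound in (i) then follows from \eqref{eq:LG} and the Lichnerowicz estimate $\lambda_1\ge K$, which gives $h(A)\ge\lambda_1(1-\pi(A))\ge K/2$. The lower bounds in (ii) and (iii) follow from the sharp form of Theorem~\ref{thm:LG}, since $\Theta(r)\sim r/\log r$ as $r\to\infty$.

\emph{Upper bound in (i).} Let $X$ be Poisson with mean $1/(2K)$. Put $t_n=\mathbb P(X\ge n)$ and $k_0=\lfloor1/(2K)\rfloor$. Then $t_{k_0}\ge1/2$, because a Poisson law with integer mean has that integer as a median. Consider the chain on $\{k_0,\dots,N\}$ with $q(k,k+1)=1$ and $q(k,k-1)=2Kk$. All its non-zero rates are at least $1$, and it satisfies $\CD(K,\infty)$ by Lemma~\ref{lem:BD}. Its stationary law is that of $X$ conditioned on $k_0\le X\le N$.

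For $n>k_0$, the set $\{n,\dots,N\}$ has measure at most $2t_n$. As $N\to\infty$, its ratio $h$ tends to
\[
 h_n:=\frac{2Kn\,\mathbb P(X=n)}{t_n}=2K\,\mathbb E[X\mid X\ge n]-1.
\]
We use this formula to define $h_n$ for all $n\ge0$. The Poisson law is log-concave, so $\mathbb E[X-n\mid X\ge n]$ is non-increasing in $n$. Hence $h_{n+1}\le h_n+2K$. By Jensen's inequality,
\[
 (1+h_n)^{\mathbb E[X\mid X\ge n]}\le\frac{\mathbb E(1+h_n)^X}{t_n}=\frac{e^{h_n/(2K)}}{t_n}.
\]
Taking logarithms and using $\log(1+h)\ge2h/(2+h)$, we obtain
\[
 \tfrac12h_n\log(1+h_n)\le(1+h_n)\log(1+h_n)-h_n\le2K\log(1/t_n).
\]
Let $n\ge k_0$ be maximal with $t_n>v/2$. Then $2t_{n+1}\le v$ and $\log(1/t_n)\le2\log(1/v)$. Therefore $\cI_K(v)\le h_{n+1}\le2K+\Theta(8K\log(1/v))$.

\emph{Upper bound in (ii).} In the same chain, the set $\{N\}$ has $h=2KN$ and $\ell=(1+o(1))N\log N$ as $N\to\infty$. The least $N$ for which this set has measure at most $v$ is $(1+o(1))\log(1/v)/\log\log(1/v)$.

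\emph{Upper bound in (iii).} Let $N\ge2$, $d_k=2Kk$, $b_0=3$, and $b_k=2$ for $0<k<N$. Then \eqref{eq:BD} holds. The number $b_j'+d_j'$ equals $2K-1$ for $j=1$, $2K$ for $1<j<N$, and $2K-2$ for $j=N$. So \eqref{eq:regular} holds too. In the graph $G$ given by Proposition~\ref{prop:lift},
\[
 h(V_N)=2KN,\qquad \pi(V_k)=\frac32\,\frac{\pi(V_0)}{K^kk!}\quad(1\le k\le N).
\]
Thus $\ell(V_N)=(1+o(1))N\log N$, and we conclude as in (ii).

If $K=2$, the Cartesian product $G\square K_2$ is regular and Lichnerowicz-sharp (see \cite{DLZ1}). Its subset $V_N\times V(K_2)$ has the same $h$ and $\ell$ as $V_N$.
\end{proof}

\section{Application}
\subsection{Faber--Krahn and log-Sobolev inequalities}
\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
(i) Let $g$ attain $\lambda(A)$. Apply \eqref{eq:master} and Lemma~\ref{lem:eta}(ii) to $\mu=g^2\pi$. This gives $\lambda(A)\log(2+\lambda(A))\ge cK\ell(A)$. The claim follows by distinguishing the cases $\lambda(A)\le K\ell(A)$ and $\lambda(A)>K\ell(A)$.

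(ii) We use the standard slicing argument. Since $\cE(f)\ge\cE(f_+)+\cE(f_-)$, it suffices to bound the integral over $\{f>0\}$ by $C\cE(f_+)$. For $j\in\Z$, put
\[
 A_j=\{f>2^j\},\qquad f_j=\min\{(f-2^j)_+,2^j\},\qquad r_j=\max\{1,2j\}\log2.
\]
The functions $f_j$ add up to $f_+$, and their increments along any edge have the same sign. Hence $\sum_j\cE(f_j)\le\cE(f_+)$. Also $\pi(A_j)\le\min\{1/2,4^{-j}\}=e^{-r_j}$, so (i) gives $\cE(f_j)\ge c\Lambda(r_j)\pi(f_j^2)$.

On $A_{j+1}\setminus A_{j+2}$ we have $f_j\ge f/4$ and $\log(2+f^2)\le5r_j$. Since $\Lambda$ is increasing and $\Lambda(5r)\le5\Lambda(r)$, summing over $j$ proves (ii).

(iii) Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent((f+a)^2)\le\Ent(f^2)+2\pi(f^2)$ for every constant $a$. So it suffices to bound $\Ent(f^2)+2$ when $f$ has median $0$ and $\pi(f^2)=1$. This quantity is at most $4\pi(f^2\log(2+f^2))$. As $f^2\le1/\pi_{\min}$ and $\pi_{\min}\le1/2$, we have $\log(2+f^2)\le2\log(1/\pi_{\min})$. Hence
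\[
 \log(2+f^2)\le\frac1K\log\Bigl(2+2K\log\frac1{\pi_{\min}}\Bigr)\Lambda\bigl(\log(2+f^2)\bigr),
\]
and (ii) applies.
\end{proof}

\subsection{Failure of the modified log-Sobolev inequality}
The Poisson chain itself satisfies a modified log-Sobolev inequality. We destroy this property by raising the birth rates far out in the tail.

\begin{proof}[Proof of Theorem~\ref{thm:MLSI}]
After increasing $K$, we may assume that it is an integer. Let $\gamma=2K+4$, $n\ge3$ and $N=3n+1$, and take
\[
 d_k=\gamma k,\qquad b_0=3,\qquad b_k=2+(n-|k-2n|)_+\quad(0<k<N).
\]
Then $b_1'=-1$, and $-2\le b_k'\le1$ for all $k$. So \eqref{eq:BD} and \eqref{eq:regular} hold. Let $G$ be the graph of Proposition~\ref{prop:lift}, and write $\pi_k=\pi(V_k)$. The ratio $\pi_k/\pi_{k-1}=b_{k-1}/d_k$ is at most $1/2$ for all $k$, and at most $1/k$ for $k\le n$. Hence $\pi_{2n}\le1/n!$.

Let $f$ take the value $f_k>0$ on $V_k$, where
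\[
 \frac{f_k}{f_{k-1}}=\frac{2d_k}{b_{k-1}}\quad(1\le k\le2n),\qquad f_k=f_{2n}\quad(k>2n),\qquad \pi(f)=1.
\]
The masses $\mu_k=f_k\pi_k$ double at each step up to $k=2n$, and at least halve at each later step. So $\mu_{2n}\ge1/3$ and $\mu_{2n-j}\le2^{-j}$. Since $f\log f\ge-1$,
\[
 \Ent(f)\ge\mu_{2n}\log\frac{\mu_{2n}}{\pi_{2n}}-1\ge\frac13\log\frac{n!}3-1.
\]
For $k=2n-j$ with $0\le j<2n$, we have $d_k\le2\gamma n$ and $b_{k-1}\ge\max\{2,n+1-j\}\ge n/(j+1)$. Therefore
\[
 \cE(f,\log f)=\sum_{k=1}^{2n}\pi_kd_k(f_k-f_{k-1})\log\frac{f_k}{f_{k-1}}
 \le2\gamma n\sum_{j\ge0}2^{-j}\log\bigl(4\gamma(j+1)\bigr).
\]
For fixed $K$, it follows that $\cE(f,\log f)/\Ent(f)=O(1/\log n)$, which is less than $\varepsilon$ for large $n$. For $K=2$, lifting $f$ to the Lichnerowicz-sharp graph $G\square K_2$ changes neither quantity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} D.~Bakry and M.~\'Emery, Diffusions hypercontractives, in \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985.
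\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BL} D.~Bakry and M.~Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996).
\bibitem{BoL} S.~Bobkov and M.~Ledoux, On modified logarithmic Sobolev inequalities for Bernoulli and Poisson measures, \emph{J. Funct. Anal.} 156 (1998).
\bibitem{Chafai} D.~Chafa\"i, Binomial-Poisson entropic inequalities and the $M/M/\infty$ queue, \emph{ESAIM Probab. Stat.} 10 (2006).
\bibitem{CCZ} Z.~Chen, Z.~Chen and X.~Zhang, Discrete isoperimetric inequalities via curvature, arXiv:2609.24687.
\bibitem{DLZ1} Y.~Ding, S.~Liu and C.~Zhou, Regular Lichnerowicz-sharp graphs are hypercube bundles, arXiv:2606.08006.
\bibitem{DLZ2} Y.~Ding, S.~Liu and C.~Zhou, Structure theorems for Lichnerowicz-sharp graphs, arXiv:2608.24754.
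\bibitem{DLZ3} Y.~Ding, S.~Liu and C.~Zhou, Entropy estimates and volume rigidity for graphs with positive Bakry--\'Emery curvature, arXiv:2610.23417.
\bibitem{DLZ4} Y.~Ding, S.~Liu and C.~Zhou, Wang's log-Harnack inequality for Markov chains and its applications, arXiv:2611.02010.
\bibitem{EF} M.~Erbar and M.~Fathi, Poincar\'e, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature, arXiv:1612.00514.
\bibitem{FS} M.~Fathi and Y.~Shu, Curvature and transport inequalities for Markov chains in discrete spaces, \emph{Bernoulli} 24 (2018).
\bibitem{Gromov} M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.
\bibitem{GHH} Q.~Guo, X.~Huang and Y.~C.~Huang, Nonnegative Bakry--\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities, arXiv:2607.15522.
\bibitem{Hamilton} R.~Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993).
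\bibitem{Harper} L.~H.~Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964).
\bibitem{KKRT} B.~Klartag, G.~Kozma, P.~Ralli and P.~Tetali, Discrete curvature and abelian groups, \emph{Canad. J. Math.} 68 (2016).
\bibitem{Ledoux} M.~Ledoux, From concentration to isoperimetry: semigroup proofs, \emph{Contemp. Math.} 545 (2011).
\bibitem{LinLiu} Y.~Lin and S.~Liu, Equivalent properties of CD inequalities on graphs, \emph{Acta Math. Sinica (Chin. Ser.)} 61 (2018).
\bibitem{LMP} S.~Liu, F.~M\"unch and N.~Peyerimhoff, Rigidity properties of the hypercube via Bakry--\'Emery curvature, \emph{Math. Ann.} 388 (2024).
\bibitem{Milman} E.~Milman, Isoperimetric and concentration inequalities: equivalence under curvature lower bound, \emph{Duke Math. J.} 154 (2010).
\bibitem{Munch} F.~M\"unch, Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality, arXiv:2309.06493.
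\bibitem{OV} F.~Otto and C.~Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).
\bibitem{PS} F.~Pedrotti and J.~Salez, A new cutoff criterion for non-negatively curved chains, arXiv:2501.13079.
\bibitem{SY} J.~Salez and P.~Youssef, Intrinsic regularity in the discrete log-Sobolev inequality, arXiv:2503.02793.
\end{thebibliography}
\end{document}
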